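\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bv}{\mathbf{v}}

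\title[Betti numbers of Jacobian ideals in any dimension]{Graded Betti Numbers of Jacobian Ideals of Hyperplane Arrangements in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migliore and Nagel showed that the intersection lattice determines the graded Betti numbers of the Jacobian ideal $J$ of a line arrangement if no line contains two points of multiplicity at least three. In higher dimension their results on Betti numbers concern the top-dimensional part of $J$. We prove that the lattice determines the graded Betti numbers of $J$ itself, and of all powers of $J$, for the arrangements in $\PP^n$ that have \emph{independent relations}. This class is much larger even in the plane. It contains every arrangement that can be built by adding hyperplanes, each containing at most one maximal flat of its predecessors. The resolutions are obtained by specialization from a sparse matrix that depends only on the lattice. We give a formula for the Hilbert series in general, and explicit Betti numbers for line arrangements and for laminar arrangements. Three examples in $\PP^3$ show that the most natural further extensions are false.
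\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about a hyperplane arrangement is how much of the minimal free resolution of its Jacobian ideal can be read from its intersection lattice. Terao conjectured that freeness can. Ziegler \cite{Z} showed that the graded Betti numbers, in general, cannot. In this paper we find a large class of arrangements, in every dimension, for which they can.

Let $K$ be a field of characteristic zero, which we may assume to be algebraically closed, and put $S=K[x_0,\dots,x_n]$. Let $\cA=\{H_1,\dots,H_d\}$ be an arrangement in $\PP^n$ with equation $f=\ell_1\cdots\ell_d$. We write $J=\Jac(f)$ for its Jacobian ideal, $J^{sat}$ for the saturation, $J^{top}$ for the intersection of the primary components of codimension two, and $M=J^{sat}/J$ for the Milnor module. A \emph{flat} is an intersection of hyperplanes of $\cA$, viewed as a subspace of $K^{n+1}$. The arrangement is \emph{essential} if $0$ is a flat. Any arrangement is a cone over an essential one, and taking a cone does not change the Betti numbers of the powers of $J$. We record the graded Betti numbers of a module $N$ in the polynomial $\beta(N)=\sum_{i,j}\beta_{i,j}(N)s^iq^j$.

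Migliore and Nagel \cite{MN} call $\cA$ a \emph{union of disconnected pencils} if none of its hyperplanes contains two codimension two flats of multiplicity at least three. Extending work with Schenck \cite{MNS}, they compute $\beta(J^{top})$ from the lattice for these arrangements \cite[Corollary 8.12]{MN}. If $n=2$, they deduce $\beta(J)$ and $\beta(M)$ \cite[Theorems 9.1 and 9.6]{MN}, using a duality that is special to the plane. They also consider arrangements built by adding \emph{almost generic} hyperplanes, each containing at most one codimension two flat of its predecessors. For these they obtain the Hilbert function of $J^{top}$ \cite[Proposition 8.17]{MN}.

Less is known about $J$ itself when $n\ge3$ and $\cA$ is not free. Generic arrangements were treated by Rose and Terao \cite{RT} and Yuzvinsky \cite{Y}. Musta\c t\u a and Schenck \cite{MS} treat locally free arrangements whose module of logarithmic $1$-forms has projective dimension one. Abe and Denham \cite{AD} study the addition of a generic hyperplane.

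Our hypothesis concerns the space $W$ of linear relations among $\ell_1,\dots,\ell_d$. For a flat $X$, let $W_X\subseteq W$ be the space of relations among the forms vanishing on $X$. We say that $\cA$ has \emph{independent relations} if $W$ has a basis such that every $W_X$ is spanned by a part of it. The main result is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\cA\subset\PP^n$ be an essential arrangement of $d$ hyperplanes with independent relations. There are polynomials $B_0=1,B_1,\dots,B_n\in\ZZ[s,q]$, depending only on the intersection lattice, such that
\[
\beta(J^k)=q^{k(d-1)}\sum_{p=0}^{\min\{k,n\}}\binom{n+k-p}{n}(sq)^pB_p\qquad\text{for all }k\ge1 .
\]
Moreover, $J$ is of linear type and its Rees algebra is Cohen--Macaulay.
\end{theorem*}

The hypothesis often follows from the lattice alone. Call $\cA$ \emph{principal} if its hyperplanes can be ordered so that, for each $j$, the flats of $\{H_1,\dots,H_{j-1}\}$ contained in $H_j$ have at most one maximal element. Principal arrangements have independent relations. Thus \emph{all realizations of a principal lattice have the same $\beta(J^k)$}. In the plane, the principal arrangements are exactly those built by adding almost generic lines. In $\PP^n$ no local freeness is required.

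The polynomials $B_p$ are the Betti polynomials of modules attached to a sparse matrix of linear forms, which is written down from the lattice. We bound their projective dimensions using Brion's theorem on multiplicity-free varieties \cite{Br}. The bound is just strong enough for the resolutions we need to remain exact when the matrix is specialized to $\cA$. The variety that occurs is a multiview variety, and its multiplicity-freeness is known from work of Li \cite{Li} and of Conca, De Negri and Gorla \cite{CDG}. Boocher \cite{Bo} proved a related bound for maximal minors of sparse generic matrices. The linear type property is known for line arrangements \cite{BST} and for tame arrangements \cite{Wa}, and it fails in general \cite{NS}.

The paper is organized as follows. Section \ref{sec:background} collects the tools. Section \ref{sec:independent} gives three classes of arrangements with independent relations. Section \ref{sec:matrices} studies the matrices, and Section \ref{sec:main} proves the main theorem, together with a formula for the Hilbert series. Section \ref{sec:explicit} gives explicit Betti numbers. There we find $\beta(J^{top})$ for all arrangements built by adding almost generic hyperplanes, and we extend the formulas for $\beta(J)$ and $\beta(M)$ in \cite[Theorem 9.6]{MN} to every dimension.

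One would like to know whether the plane results of \cite{MN} hold in $\PP^n$ with no condition on flats of codimension greater than two. Section \ref{sec:limits} shows that they do not.

\begin{theorem*}[Examples \ref{ex:A}, \ref{ex:B} and \ref{ex:C}]
In $\PP^3$ there are:
\begin{itemize}
\item[(a)] two unions of disconnected pencils with the same lattice and different $\beta(J)$;
\item[(b)] two unions of disconnected pencils with the same $\beta(J^{sat})$ and different $\beta(J)$;
\item[(c)] two principal arrangements with the same lattice whose ideals $J^{sat}$ have different Hilbert functions.
\end{itemize}
\end{theorem*}

We do not characterize all lattices that determine $\beta(J)$. For instance, the braid arrangement of six lines is supersolvable, but does not have independent relations.

\section{Background}\label{sec:background}

In this section we describe $J$ in terms of linear relations, and we recall two general results.

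Put $\fm=(x_0,\dots,x_n)$. For a flat $X$, let $[X]=\{j\mid X\subseteq H_j\}$ and $t_X=|[X]|$. Thus
\[
W=\Big\{w\in K^d\ \Big|\ \sum w_j\ell_j=0\Big\},\qquad W_X=W\cap K^{[X]},\qquad \dim W_X=t_X-\codim X .
\]
Let $U=\{a\in K^d\mid\sum a_j=0\}$. Then $K^d=U\oplus K\cdot(1,\dots,1)$, and we identify $U$ with its dual by the standard bilinear form. For a subspace $W'\subseteq W$, denote by $\varepsilon_1,\dots,\varepsilon_d\in W'^*$ the coordinate functions, and set
\begin{align*}
J(W')&=\Big(\sum c_jf/\ell_j\ \Big|\ c\in W'^\perp\Big),\\
N(W')&=(W'^*\otimes S)/(\ell_1\varepsilon_1,\dots,\ell_d\varepsilon_d),\\
D(W')&=\Big\{a\in U\otimes S\ \Big|\ \sum a_j\ell_j\varepsilon_j=0\Big\}.
\end{align*}
Since $\sum\ell_j\varepsilon_j=0$, there is an exact sequence
\begin{equation}\label{eq:DN}
0\to D(W')\to U\otimes S\to W'^*\otimes S(1)\to N(W')(1)\to0 .
\end{equation}
The vectors $(\partial\ell_j/\partial x_i)_j$ span $W^\perp$, so $J(W)=J$. We put $I=J(0)=(f/\ell_1,\dots,f/\ell_d)$. This way of presenting the syzygies of $J$ is well known; see, for example, \cite{DS}.

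\begin{lemma}\label{lem:basic}
Let $W'\subseteq W$ be a subspace.
\begin{itemize}
\item[(a)] There is an exact sequence
\[
0\to D(W')(-d)\to W'^\perp\otimes S(-d+1)\to J(W')\to0 ,
\]
and $\beta(J(W'))=(d-\dim W')q^{d-1}+sq^d\beta(D(W'))$. In particular, $S/I$ is Cohen--Macaulay of codimension two.
\item[(b)] $I/J(W')\cong N(W')(-d+1)$.
\item[(c)] Let $\fq\subset S$ be a prime, and let $X$ be the flat with $[X]=\{j\mid\ell_j\in\fq\}$. Then $N(W')_\fq\to N(W'\cap W_X)_\fq$ is an isomorphism.
\item[(d)] For every flat $X$, the depth of $N(W_X)$ is at least $\dim X$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\sum c_jf/\ell_j=0$ with $c_j\in S$. Reducing modulo $\ell_j$ gives $c_j=a_j\ell_j$, and then $a\in U\otimes S$. Such a syzygy lies in $W'^\perp\otimes S$ if and only if $a\in D(W')$, and its entries lie in $\fm$. This proves (a). Since $K^d/W'^\perp=W'^*$, it also proves (b).

In $N(W')_\fq$ the elements $\varepsilon_j$ with $j\notin[X]$ vanish. The quotient of $W'^*$ by these elements is $(W'\cap W_X)^*$, which gives (c). Finally, $N(W_X)$ is extended from the polynomial ring generated by the forms $\ell_j$ with $j\in[X]$, which gives (d).
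\end{proof}

We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form.

\begin{lemma}\label{lem:acyclic}
Let $A$ be a polynomial ring over $K$.
\begin{itemize}
\item[(a)] Let $C\colon0\to C_k\to\dots\to C_0$ be a complex of finite free $A$-modules. Suppose that for each prime $\fq$, the complex $C_\fq$ is acyclic or is homotopy equivalent to such a complex of length at most $\hgt\fq$. Then $C$ is acyclic.
\item[(b)] Let $R\to A$ be a map of polynomial rings and $N$ a finite $R$-module. Suppose that $N_\fp=0$ or $\pd N_\fp\le\hgt\fq$ whenever a prime $\fq\subset A$ contracts to $\fp$. Then $\Tor^R_i(N,A)=0$ for $i>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), localize at a minimal prime $\fq$ of the support of $\bigoplus_{i>0}H_i(C)$. We obtain a free complex whose length is at most the depth of $A_\fq$, and whose higher homology is nonzero of finite length. This contradicts the acyclicity lemma. For (b), apply (a) to a free resolution of $N$ tensored with $A$.
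\end{proof}

Let $T$ be the $\ZZ^{m+1}$-graded coordinate ring of a product $\PP(U_0)\times\dots\times\PP(U_m)$, with variables $z_{i,k}$, $1\le k\le\dim U_i$. Let $Y$ be an irreducible subvariety of codimension $r$, with prime ideal $\fP$. For $\gamma=(\gamma_0,\dots,\gamma_m)$ with $0\le\gamma_i<\dim U_i$ and $\sum\gamma_i=r$, the \emph{multidegree} $\deg_\gamma Y$ is the number of points of $Y\cap\prod\PP(L_i)$, where $L_i\subseteq U_i$ is a general subspace of dimension $\gamma_i+1$.

\begin{theorem}[Brion \cite{Br}; see {\cite[Section 1]{CDG} and \cite[Theorem D]{CCC}}]\label{thm:brion}
If all multidegrees of $Y$ are $0$ or $1$, then $T/\fP$ is Cohen--Macaulay, and the multigraded generic initial ideal of $\fP$ is
\[
\operatorname{gin}\fP=\bigcap_{\deg_\gamma Y=1}(z_{i,k}\mid0\le i\le m,\ k\le\gamma_i).
\]
\end{theorem}

\section{Arrangements with independent relations}\label{sec:independent}

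The goal of this section is to extract the data we need from the lattice, and to give conditions that force independent relations.

Following Mason \cite{Ma}, define integers $\alpha(X)$ recursively by
\begin{equation}\label{eq:alpha}
\sum_{Y\supseteq X}\alpha(Y)=t_X-\codim X ,
\end{equation}
where $X$ and $Y$ are flats. They depend only on the lattice. For example, $\alpha(H_j)=0$, and $\alpha(P)=t_P-2$ if $\codim P=2$.

\begin{definition}
A basis of $W$ is \emph{adapted} if every $W_X$ is spanned by a part of it. Thus $\cA$ has independent relations if and only if there is an adapted basis. We call $\cA$ \emph{laminar} if, whenever two flats with $\alpha\ne0$ lie on a common hyperplane of $\cA$, one of them contains the other.
\end{definition}

The term laminar is borrowed from matroid theory. A line arrangement is laminar if and only if it is a union of disconnected pencils.

\begin{lemma}\label{lem:supports}
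Let $w_1,\dots,w_m$ be an adapted basis, and let $X_i$ be the intersection of the hyperplanes involved in $w_i$. Then $w_i\in W_X$ if and only if $X\subseteq X_i$. Each flat $X$ occurs exactly $\alpha(X)$ times among $X_1,\dots,X_m$.
\end{lemma}

\begin{proof}
The first statement is clear. It shows that the numbers of occurrences satisfy \eqref{eq:alpha}.
\end{proof}

\begin{proposition}\label{prop:classes}
The following arrangements have independent relations.
\begin{itemize}
\item[(a)] Principal arrangements.
\item[(b)] Laminar arrangements.
\item[(c)] Arrangements for which $W$ has a basis of general vectors $w_i\in K^{F_i}$, where $F_1,\dots,F_m$ are given subsets of $\{1,\dots,d\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By induction, $\cA'=\cA\setminus\{H_d\}$ has an adapted basis. If $H_d$ contains no flat of $\cA'$, then no relation involves $\ell_d$, and the same basis is adapted for $\cA$. Otherwise, let $X$ be the largest flat of $\cA'$ in $H_d$. Choose a relation $w$ that expresses $\ell_d$ in terms of the other forms vanishing on $X$.

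Let $Y$ be a flat of $\cA$, and let $Y'$ be the intersection of the hyperplanes of $\cA'$ containing $Y$. If no element of $W_Y$ involves $\ell_d$, then $W_Y=W_{Y'}(\cA')$. Otherwise $Y'\subseteq H_d$, hence $Y'\subseteq X$, and $W_Y=W_{Y'}(\cA')\oplus Kw$. So adding $w$ gives an adapted basis.

(b) By induction on $\codim X$, we choose $\alpha(X)$ elements of $W_X$ so that the elements chosen for all $Y\supseteq X$ form a basis of $W_X$. Let $Y_1,\dots,Y_k$ be the minimal flats with $\alpha\neq0$ that strictly contain $X$. The sets $[Y_i]$ are disjoint, so the sum of the spaces $W_{Y_i}$ is direct. Hence the elements chosen for all $Y\supsetneq X$ are independent. By \eqref{eq:alpha}, exactly $\alpha(X)$ further elements complete them to a basis of $W_X$.

(c) Embed the essential quotient of $K^{n+1}$ in $K^d$ as $W^\perp$. A flat $X$ meets the torus on which exactly the coordinates in $[X]$ vanish. On this torus, the equations $w_i$ with $F_i\not\subseteq[X]$ are general members of base point free linear systems. Their common zero set is nonempty, so its codimension is their number. Hence their restrictions to the complement of $[X]$ are independent, and $W_X$ is spanned by the $w_i$ with $F_i\subseteq[X]$.
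\end{proof}

The arrangements in (c) realize all simple cotransversal matroids. Note also that a general hyperplane through a flat $X$ contains only those flats that lie in $X$. So adding such a hyperplane to a principal arrangement gives a principal arrangement.

\section{Syzygies of row-graded matrices}\label{sec:matrices}

In this section $U$ is any finite-dimensional vector space. Let $U_1,\dots,U_m$ be subspaces such that general vectors $v_i\in U_i$ are linearly independent, and put $r=\dim U-m$.

Let $R$ be the coordinate ring of $U_1\times\dots\times U_m$, and let $\bv_i\in U_i\otimes R$ be the generic vector of $U_i$. These vectors are the rows of a matrix
\[
\Phi\colon U^*\otimes R\to R(1)^m .
\]
Let $E_p\subseteq\bigwedge^pU^*\otimes R$ be the submodule annihilated by contraction with each of $\bv_1,\dots,\bv_m$. Thus $E_0=R$, $E_1=\ker\Phi$, and $E_p=0$ for $p>r$. Using the standard grading of $R$, set
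\[
B_p=\beta(E_p),\qquad B=\sum_pB_pu^p\in\ZZ[s,q,u].
\]
Put $U_0=U$ and $T=R\otimes\Sym(U^*)$, with generic vector $\bv_0$. We regard the elements of $E_1$ as elements of $T$ that are linear in $\bv_0$.

For $e=(e_1,\dots,e_m)$ with $1\le e_i\le\dim U_i$, choose $e_i$ general vectors in each $U_i$, and let $\delta(e)$ be the codimension of their span in $U$. Let $\nu(e)$ be the number of indices with $e_i<\dim U_i$, and put $|e|=\sum e_i$.

\begin{theorem}\label{thm:matrix}
With this notation one has:
\begin{itemize}
\item[(a)] $T/E_1T$ is Cohen--Macaulay of codimension $r$.
\item[(b)] Contraction with $\bv_0$ gives an exact sequence
\[
0\to E_r\otimes_RT(-r)\to\dots\to E_1\otimes_RT(-1)\to T\to T/E_1T\to0 .
\]
\item[(c)] The part of $\Tor^T_{i+p}(T/E_1T,K)$ of degree $p$ in $\bv_0$ is $\Tor^R_i(E_p,K)$. In particular, $\pd E_p\le r-p$ for $p\le r$, and $\pd\coker\Phi\le r+1$.
\item[(d)] $\displaystyle B_p(-1,q)=\sum_e\binom{\delta(e)}{p}q^{\nu(e)}(1-q)^{|e|-m}$.
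\end{itemize}
\end{theorem}

\begin{proof}
If $m=0$, the sequence in (b) is the Koszul complex and all claims are clear. Assume $m\ge1$. Let $Y^\circ\subseteq\prod_{i=0}^m\PP(U_i)$ be the set of points for which $v_1,\dots,v_m$ are independent and $v_0$ is a combination of them with all coefficients nonzero. Its closure $Y$ is irreducible of codimension $r$. Let $\fP$ be the ideal of $Y$. Its parts of degree $0$ and $1$ in $\bv_0$ are $0$ and $E_1$. We proceed in three steps.

\smallskip
(I) We compute the multidegrees. Let $L_i\subseteq U_i$ be general of dimension $\gamma_i+1$, where $\sum\gamma_i=r$. By Kleiman's transversality theorem, $Y\cap\prod\PP(L_i)$ is a finite reduced subset of $Y^\circ$. Consider the vector space
\[
Q=\{(v_1,\dots,v_m)\in L_1\times\dots\times L_m\mid v_1+\dots+v_m\in L_0\}.
\]
The intersection is in bijection with the open subset of $\PP(Q)$ on which $v_1,\dots,v_m$ are independent. If it is nonempty, then $\dim Q=1$, so $\deg_\gamma Y=1$. In that case the sum $L_1+\dots+L_m$ is direct, because the kernel of the sum map is a proper subspace of $Q$.

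Conversely, if this sum is direct, then it has codimension $\gamma_0$ in $U$. So it meets $L_0$ in a general one-dimensional subspace, and this gives a point of the intersection. Thus $\deg_\gamma Y=1$ if $L_1+\dots+L_m$ is direct, and $\deg_\gamma Y=0$ otherwise. By Theorem \ref{thm:brion}, $T/\fP$ is Cohen--Macaulay.

\smallskip
(II) We describe $\operatorname{gin}\fP$. For a monomial $\mu\in R$, let $e_i(\mu)$ be the least $k$ such that $z_{i,k}$ divides $\mu$, or $\dim U_i$ if there is no such $k$. Then $\mu$ lies outside the component of $\operatorname{gin}\fP$ indexed by $\gamma$ if and only if $\gamma_i+1\le e_i(\mu)$ for all $i\ge1$. Among these components, the least value of $\gamma_0$ is $\delta(e(\mu))$. Indeed, given $e_i(\mu)$ general vectors in each $U_i$, we can take one from each group and extend them, within the given vectors, to a basis of their span. Writing $A=\Sym(U^*)$, we obtain
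\[
T/\operatorname{gin}\fP=\bigoplus_\mu\ \mu\cdot A/(z_{0,1},\dots,z_{0,\delta(e(\mu))}).
\]

\smallskip
(III) Fix $j$, and let $C$ be the part of $T/\fP$ of degree $j$ in the variables of $R$. It is a finite graded $A$-module. By (II), it has a Gr\"obner degeneration to a module that is generated in degree $0$ and has a linear resolution. Hence $C$ also has a linear resolution, with the same Betti numbers. It follows that $\Tor^A_p(C,K)$ is the space of Koszul cycles
\[
Z_p=\ker\Big(\bigwedge\nolimits^pU^*\otimes C_0\to\bigwedge\nolimits^{p-1}U^*\otimes C_1\Big).
\]
Here $C_0=[R]_j$, and $\Phi$ embeds $C_1=[(U^*\otimes R)/E_1]_j$ in $[R]_{j+1}^m$. Therefore $Z_p=[E_p]_j$.

The modules $Z_p\otimes A(-p)$, with contraction by $\bv_0$, form a subcomplex of the standard free resolution $\bigwedge^\bullet U^*\otimes C\otimes A$ of $C$. The inclusion is a quasi-isomorphism modulo the variables of $A$, so it is a quasi-isomorphism by the graded Nakayama lemma. Summing over $j$, we get $\fP=E_1T$, and so (a) and (b).

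The module $\Tor^T_i(E_p\otimes_RT(-p),K)=\Tor^R_i(E_p,K)$ has degree $p$ in $\bv_0$. Thus the Tor spectral sequence of (b) degenerates. Since $\pd T/\fP=r$, this proves (c).

Finally, comparing Betti numbers gives $\dim[E_p]_j=\sum_{\deg\mu=j}\binom{\delta(e(\mu))}{p}$. The monomials with $e(\mu)=e$ have generating function $q^{\nu(e)}(1-q)^{|e|-m-\dim R}$. This proves (d).
\end{proof}

Two operations change $B$ in a simple way. Define
\[
\tau B=1+\sum_{p\ge1}u^p\sum_{k\ge1}s^{k-1}q^kB_{p+k}.
\]
By induction, for $\alpha,p\ge1$ one has
\begin{equation}\label{eq:tau}
(\tau^\alpha B)_p=q^\alpha\sum_{i\ge0}\binom{\alpha+i-1}{i}(sq)^iB_{p+\alpha+i}.
\end{equation}

\begin{corollary}\label{cor:operations}
\mbox{}
\begin{itemize}
\item[(a)] Suppose that $U^{(1)}\oplus\dots\oplus U^{(c)}\subseteq U$ has codimension $h$, and that each $U_i$ lies in one of the summands. Then $B=(1+u)^h\prod_kB^{(k)}$, where $B^{(k)}$ is the polynomial of $U^{(k)}$ and the subspaces it contains.
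\item[(b)] If $r\ge1$, adding the subspace $U_{m+1}=U$ replaces $B$ by $\tau B$. For the new modules $E_p^+$ with $p\ge1$, all of $\Tor(E_p^+,K)$ has positive degree in $\bv_{m+1}$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), $\bigoplus_pE_p$ is the tensor product over $K$ of the corresponding modules for the summands and an exterior algebra on $h$ generators. In (b), take $\bv_{m+1}=\bv_0$. Then $E_p^+$ is the kernel of contraction with $\bv_0$ on $E_p\otimes T$. For $p\ge1$, Theorem \ref{thm:matrix}(b) resolves it by the modules $E_{p+k}\otimes T(-k)$ with $k\ge1$. The Tor spectral sequence degenerates as before.
\end{proof}

\section{Resolutions of Jacobian ideals and of their powers}\label{sec:main}

We return to the notation of Section \ref{sec:background}. Assume that $\cA$ has an adapted basis $w_1,\dots,w_m$. With $X_i$ as in Lemma \ref{lem:supports}, put
\[
U_i=U\cap K^{[X_i]}.
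\]
By that lemma, these subspaces depend only on the lattice. At a point outside the arrangement, the vectors $(w_{ij}\ell_j)_j$ take independent values in the spaces $U_i$. So Section \ref{sec:matrices} applies. It yields $R$, $\Phi$, $E_p$ and $B_p$, all of which depend only on the lattice.

Concretely, $\Phi$ is given by the $m\times d$ matrix whose $i$-th row is generic, subject to being supported on $[X_i]$ and having sum zero. The arrangement itself enters only through the graded homomorphism
\[
\sigma\colon R\to S,\qquad\bv_i\mapsto(w_{i1}\ell_1,\dots,w_{id}\ell_d).
\]
It carries $\Phi$ to the middle map of \eqref{eq:DN} for $W'=W$.

\begin{proposition}\label{prop:specialize}
Applying $\sigma$ to a minimal free resolution of $E_1$ gives a minimal free resolution of $D(W)$.
\end{proposition}

\begin{proof}
Since $\sigma$ is graded, minimality is preserved. It suffices to show that $\Tor_i^R(\coker\Phi,S)=0$ for $i>0$. We check the hypothesis of Lemma \ref{lem:acyclic}(b).

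Let $\fq\subset S$ be a prime, let $\fp=\sigma^{-1}(\fq)$, and let $X$ be the flat with $[X]=\{j\mid\ell_j\in\fq\}$. Then $\hgt\fq\ge\codim X$. Number the basis so that $w_1,\dots,w_k$ span $W_X$, and list the columns in $[X]$ first. The $m\times d$ matrix takes the form
\[
\begin{pmatrix}\Phi_X&0\\ *&\Psi\end{pmatrix},
\]
where $\Phi_X$ has size $k\times t_X$. The restrictions of $w_{k+1},\dots,w_m$ to the columns outside $[X]$ are independent, because a combination vanishing there lies in $W_X$. For these columns $\ell_j\notin\fq$. Hence some minor of $\sigma(\Psi)$ of size $m-k$ is not in $\fq$. So $\Psi_\fp$ is surjective, and
\[
(\coker\Phi)_\fp\cong(\coker\Phi_X)_\fp .
\]
If $k=0$, this module is zero. Otherwise, $\Phi_X$ is the matrix attached to $U_1,\dots,U_k$ inside $U\cap K^{[X]}$, a space of dimension $t_X-1$. Theorem \ref{thm:matrix}(c) gives
\[
\pd\coker\Phi_X\le(t_X-1-k)+1=\codim X\le\hgt\fq .\qedhere
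\]
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $\cA\subset\PP^n$ be an essential arrangement of $d$ hyperplanes with independent relations. Then one has:
\begin{itemize}
\item[(a)] The symmetric algebra of $J$ is equal to its Rees algebra, and it is Cohen--Macaulay.
\item[(b)] For every $k\ge1$,
\[
\beta(J^k)=q^{k(d-1)}\sum_{p=0}^{\min\{k,n\}}\binom{n+k-p}{n}(sq)^pB_p .
\]
In particular, $\beta(J)=(n+1)q^{d-1}+sq^dB_1$.
\item[(c)] The Hilbert series of $J$ is
\[
\frac{q^{d-1}}{(1-q)^{n+1}}\Big(n+1-\sum_e(\kappa(e)-1)\,q^{\nu(e)+1}(1-q)^{|e|-m}\Big).
\]
Here $1\le e_i\le t_{X_i}-1$, and $\kappa(e)$ is the least number of connected components of a graph on $\{1,\dots,d\}$ obtained by drawing $e_i$ edges inside each set $[X_i]$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $m=d-n-1$, and so $r=n$. Choose coordinates and number the hyperplanes so that $\ell_{i+1}=x_i$ for $0\le i\le n$. By Lemma \ref{lem:basic}(a), the syzygies of the partial derivatives of $f$ are the vectors $(a_1x_0,\dots,a_{n+1}x_n)$ with $a\in D(W)$. Extend $\sigma$ to a homomorphism
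\[
T=R\otimes\Sym(U^*)\to S[y]=S[y_0,\dots,y_n],\qquad U^*=U\ni a\mapsto\sum_{i=0}^na_{i+1}x_iy_i .
\]
By Proposition \ref{prop:specialize}, the image of $E_1$ generates $D(W)$. Hence
\[
\Sym(J)=(T/E_1T)\otimes_TS[y].
\]

We compute the dimension of this ring. After inverting $f$, it is a polynomial ring in one variable over $S_f$, of dimension $n+2$. Now take a point of $K^{n+1}$ at which $f$ vanishes, and let $X$ be the smallest flat containing it. By Euler's formula, $J$ agrees near this point with the Jacobian ideal of $\prod_{j\in[X]}\ell_j$. So it is locally generated by $\codim X$ elements, and the fiber of $\Sym(J)$ at the point has dimension at most $\codim X$. It follows that $\Sym(J)/(f)$ has dimension at most $n+1$.

Thus $\Sym(J)$ has codimension $n$ in $S[y]$. Since $\pd T/E_1T=n$, Lemma \ref{lem:acyclic}(b) shows that the minimal free resolution of $T/E_1T$ specializes to a resolution of $\Sym(J)$. Therefore $\Sym(J)$ is Cohen--Macaulay. By the dimension count, $f$ is a nonzerodivisor on it. So $\Sym(J)$ has no $S$-torsion, which proves (a).

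The part of degree $k$ in $y$ of this resolution is a free resolution of $J^k$ over $S$. It is minimal, because every variable of $T$ is mapped into $\fm S[y]$. By Theorem \ref{thm:matrix}(c), a basis element of $[\Tor^R_i(E_p,K)]_j$ contributes a free summand in homological degree $i+p$, of degree $j+p$ in $x$ and $p$ in $y$. Since each $y_i$ stands for a form of degree $d-1$, this summand contributes $\binom{n+k-p}{n}$ copies of $S(-j-p-k(d-1))$ to the resolution of $J^k$. This proves (b).

The space $U_i$ is spanned by the differences of the unit vectors indexed by $[X_i]$. Minors are multilinear, so general vectors of the spaces $U_i$ have the same rank as the best choice of such differences. Hence $\delta(e)=\kappa(e)-1$, and (c) follows from (b) and Theorem \ref{thm:matrix}(d).
\end{proof}

Being principal and being laminar are properties of the lattice. So Proposition \ref{prop:classes} gives the following consequence.

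\begin{corollary}\label{cor:lattice}
Let $\cA$ be principal or laminar, and let $\cA'$ be any arrangement with an isomorphic intersection lattice. Then, for every $k\ge1$, the $k$-th powers of their Jacobian ideals have the same graded Betti numbers.
\end{corollary}

\section{Explicit resolutions}\label{sec:explicit}

The goal of this section is to write down the Betti numbers in two situations, each of which contains that of \cite[Theorem 9.6]{MN}.

\subsection{Top-dimensional parts and line arrangements}

Let $S_0$ be the set of flats $P$ of codimension two with $t_P\ge3$. Consider the graph with vertex set $\cA\sqcup S_0$ in which $H$ is joined to $P$ if $P\subset H$. Let $c$ be its number of connected components, and put
\[
a=d-\sum_{P\in S_0}(t_P-2),\qquad b=c-d+\sum_{P\in S_0}(t_P-1).
\]
Thus $b$ is the first Betti number of the graph. The connection between the spaces $W_P$ and the forms of degree $d-1$ in $J^{top}$ is due to DiPasquale, Sidman and Traves \cite{DST}.

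\begin{theorem}\label{thm:top}
Let $\cA\subset\PP^n$ be any arrangement with $d\ge2$. The sum of the spaces $W_P$, $P\in S_0$, is direct if and only if $J^{top}$ has a minimal free resolution
\[
0\to S(-d)^{c-1}\oplus\bigoplus_{P\in S_0}S(-d-t_P+2)\to S(-d+1)^a\oplus S(-d)^b\to J^{top}\to0 .
\]
This is the case whenever $\cA$ can be built by adding almost generic hyperplanes.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(c) and (d), $N(W_P)$ is supported on $P$ and is Cohen--Macaulay of codimension two. Its minimal free resolution is therefore
\[
0\to S(-t_P+1)\to\big(K^{[P]}/K(1,\dots,1)\big)\otimes S(-1)\to W_P^*\otimes S .
\]
Consider the natural map $\pi\colon I\to\bigoplus_PN(W_P)(-d+1)$. Its kernel is unmixed of codimension two and contains $J$. By Lemma \ref{lem:basic}(b) and (c), the kernel agrees with $J$ at all primes of height at most two. Hence $\ker\pi=J^{top}$.

In degree $d-1$, the map $\pi$ is the restriction $K^d\to\bigoplus W_P^*$. So $\dim[J^{top}]_{d-1}=a$ if and only if the sum is direct. Assume that it is. Then $\pi$ is surjective, and on $\Tor_1(-,K)$ it induces the restriction
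\[
U\to\bigoplus_PK^{[P]}/K(1,\dots,1),
\]
in degree $d$. The kernel consists of the vectors of $U$ that are constant on the components of the graph. So it has dimension $c-1$, and the cokernel has dimension $b$. The long exact Tor sequence now gives the resolution.

Finally, adding an almost generic hyperplane enlarges at most one space $W_P$, by one relation that involves the new hyperplane. So the sum remains direct.
\end{proof}

A line arrangement has independent relations if and only if the sum of the spaces $W_P$ is direct. We combine this with \cite[Theorem 9.1]{MN}, which says the following. If a line arrangement is not free, and $0\to G\to S(-d+1)^3\oplus F\to J^{sat}\to0$ is a minimal free resolution, then $J$ has a minimal free resolution $0\to F^*(-3d+3)\to G^*(-3d+3)\to S(-d+1)^3$.

\begin{corollary}\label{cor:lines}
If $\cA\subset\PP^2$ is essential and has independent relations, then $J$ has a minimal free resolution
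\[
0\to\begin{array}{c}S(-2d+2)^{a-3}\\ \oplus\\ S(-2d+3)^b\end{array}
\to\begin{array}{c}S(-2d+3)^{c-1}\\ \oplus\\ \bigoplus_{P\in S_0}S(-2d+t_P+1)\end{array}
\to S(-d+1)^3\to J\to0 .
\]
\end{corollary}

\begin{proof}
Here $J^{top}=J^{sat}$, so only the free case remains. Then $F=0$ and $G$ has rank two, so $G\cong G^*(-3d+3)$.
\end{proof}

\subsection{Laminar arrangements}

Let $\cA$ be laminar and essential, with $n\ge2$. Let $X$ be a flat with $\alpha(X)\ne0$, or $X=0$. The set $[X]$ is partitioned into the maximal sets $[Y]$ with $Y\supsetneq X$ and $\alpha(Y)\neq0$, together with the remaining single hyperplanes. Let $Y_1,\dots,Y_c$ be the corresponding flats. Starting from $B^H=1$ for $H\in\cA$, define recursively
\[
\hat B^X=(1+u)^{c-1}\prod_{k=1}^cB^{Y_k},\qquad B^X=\tau^{\alpha(X)}\hat B^X .
\]
Write $\hat B=\hat B^0$ and $\alpha=\alpha(0)$.

\begin{theorem}\label{thm:laminar}
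For such an arrangement, the polynomials $B_p$ of Theorem \ref{thm:main} are the coefficients of $\tau^\alpha\hat B$. Moreover,
\[
\beta(J^{sat})=(n+1+\alpha)q^{d-1}+sq^d\hat B_1 .
\]
If $\alpha=0$, then $M=0$. Otherwise,
\[
\beta(M)=\alpha q^{d-1}+sq^d\hat B_1+s^2q^dB_1 .
\]
\end{theorem}

\begin{proof}
The rows of $\Phi$ supported on $[X]$ are the rows supported on one of the sets $[Y_k]$, and $\alpha(X)$ further rows with $U_i=U\cap K^{[X]}$. So the first claim follows by induction from Corollary \ref{cor:operations}.

Now take $X=0$, and put $W'=\bigoplus W_{Y_k}$. This space has codimension $\alpha$ in $W$, and it contains $W_Y$ for every nonzero flat $Y$. By Lemma \ref{lem:basic}(c), $J(W')/J$ has finite length. The sets $[Y_k]$ are disjoint, so $N(W')=\bigoplus N(W_{Y_k})$. This module has positive depth, and so does $S/I$. Hence $J(W')=J^{sat}$.

The space $U$ is the direct sum of the spaces $U\cap K^{[Y_k]}$ and the space of its vectors that are constant on each $[Y_k]$. So $D(W')$ is the direct sum of $S^{c-1}$ and the modules $D$ of the subarrangements indexed by the sets $[Y_k]$. Let $\hat E\subseteq U\otimes R$ be the kernel of the matrix obtained from $\Phi$ by omitting the $\alpha$ rows with $X_i=0$. It has the same kind of decomposition. By Proposition \ref{prop:specialize}, applied to the subarrangements, its minimal free resolution specializes to that of $D(W')$. Lemma \ref{lem:basic}(a) now gives $\beta(J^{sat})$.

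If $\alpha=0$, then $W'=W$ and $M=0$. Suppose $\alpha>0$, and let $\bv_m$ be one of the omitted rows. The inclusion $D(W)\subseteq D(W')$ is the specialization of $E_1\subseteq\hat E$. By Corollary \ref{cor:operations}(b), $\Tor(E_1,K)$ has positive degree in $\bv_m$, whereas $\Tor(\hat E,K)$ has degree zero in $\bv_m$. So a multigraded comparison map of minimal resolutions has no unit entries, and this remains true after applying $\sigma$. Thus $\Tor_i(J,K)\to\Tor_i(J^{sat},K)$ is zero for $i\ge1$. It is injective for $i=0$, and the formula for $\beta(M)$ follows.
\end{proof}

\begin{example}
Suppose that $\alpha>0$ and that the other flats with $\alpha(X)\ne0$ all have codimension two. Then $\hat B=(1+u)^{c-1}\prod_P(1+uq^{t_P-2})$. Put $G=S^{c-1}\oplus\bigoplus_PS(-t_P+2)$. By \eqref{eq:tau}, the module in homological degree $i+1$ of the minimal free resolution of $J$ is
\[
\Big(\bigwedge\nolimits^{\alpha+i+1}G\Big)(-d-\alpha-i)^{\binom{\alpha+i-1}{i}},\qquad0\le i\le n-1 .
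\]
For $n=2$ this is the resolution of $J$ in \cite[Theorem 9.6(c)]{MN}. For $S_0=\emptyset$ it gives the Betti numbers of generic arrangements \cite{RT,Y}.
\end{example}

\section{Three counterexamples in $\PP^3$}\label{sec:limits}

In the definition of a principal arrangement one cannot allow two maximal flats, because each line of Ziegler's pair \cite{Z} contains only two triple points. Pairs in $\PP^3$ that contain a cone over Ziegler's lines are studied by Dimca and Pokora \cite{DP}. Those are not unions of disconnected pencils. Our first example shows that this hypothesis does not suffice in $\PP^3$.

\begin{example}\label{ex:A}
Identify $[S]_1$ with the polynomials of degree at most three in a variable $z$. Choose general quadratic polynomials $h_1,\dots,h_4$, scaled so that $\sum h_i=0$. Let $\Lambda_i\subset[S]_1$ be the two-dimensional space of multiples of $h_i$. The space
\[
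\Omega=\Big\{(\lambda_1,\dots,\lambda_4)\in\Lambda_1\times\dots\times\Lambda_4\ \Big|\ \sum\lambda_i=0\Big\}
\]
has dimension four. Four vectors $\omega_1,\dots,\omega_4\in\Omega$ are the columns of a $4\times4$ array $(\lambda_{ik})$ of linear forms. Four entries are dependent if they form a column, or if three of them lie in a row.

First take $\lambda_{ik}=(z-z_k)h_i$ with general $z_k\in K$. We check that no other four entries are dependent.
\begin{itemize}
\item Two entries from each of the rows $i$ and $j$ span $\Lambda_i+\Lambda_j=[S]_1$.
\item Two entries from row $i$ span $\Lambda_i$, and entries from two further rows are general modulo $h_i$.
\item Take one entry from each row. Each is general among the cubics vanishing at its $z_k$. The first three span a hyperplane of $[S]_1$, and it contains the fourth only if all four lie in one column.
\end{itemize}
Hence no other four entries are dependent for general $\omega_1,\dots,\omega_4$ either. We obtain a special and a general arrangement of $16$ planes with the same lattice.

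In both, $S_0$ consists of the four lines given by the rows, so both are unions of disconnected pencils. The columns give four quadruple points $X_k$. Put $W'=\bigoplus_PW_P$. Then $W/W'=\Omega$, the space $W_{X_k}$ is spanned by a lift of $\omega_k$, and $W_X\subseteq W'$ for every other nonzero flat $X$. We claim that
\begin{equation}\label{eq:quadrics}
\beta_{3,30}(J)=\dim\{\text{quadrics on $\Omega$ vanishing at }\omega_1,\dots,\omega_4\}.
\end{equation}
In the general arrangement the $\omega_k$ form a basis, so it has independent relations and $\beta_{3,30}(J)=6$. In the special arrangement they are four distinct points on a line of $\PP(\Omega)$, so $\beta_{3,30}(J)=7$.

To prove \eqref{eq:quadrics}, put $D=D(W)$ and $Q=\ker(N(W)\to N(W'))$. The pencils are disjoint, so $G=D(W')\cong S^3\oplus S(-2)^4$. The sequences \eqref{eq:DN} give an exact sequence
\[
0\to D\to G\xrightarrow{\ \psi\ }\Omega^*\otimes S(1)\to Q(1)\to0 .
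\]
By Lemma \ref{lem:basic}(c), evaluation at the $\omega_k$ gives a map $Q\to\bigoplus_kS/I_{X_k}$ that is an isomorphism away from $\fm$. The same is then true for $\Sym^2Q\to\bigoplus_kS/I_{X_k}$. So the right-hand side of \eqref{eq:quadrics} is $\dim[H^0_\fm(\Sym^2Q)]_0$.

Let $0\to C_4\to C_3\to C_2\to G\to\Omega^*\otimes S(1)$ be the Buchsbaum--Rim complex of $\psi$ \cite[A2.6]{E}. It is exact outside the support of $Q$, which has codimension three. By Lemma \ref{lem:acyclic}(a), the complex $0\to C_4\to C_3\to C_2\to G$ is acyclic. Let $Z\subseteq D$ be the image of $C_2$. The dual of $C_4\to C_3$ is the standard presentation of $\Sym^2(Q(1))$, twisted by $\bigwedge^7G^*\otimes\bigwedge^4(\Omega^*\otimes S(1))\cong S(12)$. Hence $\Ext^2(Z,S)\cong(\Sym^2Q)(14)$.

The module $D/Z$ has dimension at most one, and it lies in $G/Z$, which has positive depth. So it is zero or Cohen--Macaulay of dimension one. We get an exact sequence
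\[
0\to\Ext^2(D,S)\to(\Sym^2Q)(14)\to\Ext^3(D/Z,S),
\]
whose last term has no nonzero submodule of finite length. Since $D$ is a second syzygy module, $\pd D\le2$ and $\Ext^2(D,S)$ has finite length. Therefore $\Ext^2(D,S)\cong H^0_\fm(\Sym^2Q)(14)$. This module vanishes in degrees below $-14$, so its dimension in degree $-14$ is $\beta_{2,14}(D)=\beta_{3,30}(J)$. This proves \eqref{eq:quadrics}.
\end{example}

Next we show that $\beta(J^{sat})$ does not determine $\beta(J)$ in $\PP^3$, in contrast with \cite[Theorem 9.1]{MN}.

\begin{example}\label{ex:B}
Let $(a,b)$ be one of the pairs $(3,5)$ and $(4,4)$, and let $(a',b')$ be the other. Take two lines meeting in a point $X$, and two further general lines. Through these lines take $a$, $b$, $a'+1$ and $b'+1$ general planes, respectively. This is a laminar union of disconnected pencils with $d=18$. The flats with $\alpha\neq0$ are the four lines, $X$ and $0$, with $\alpha(X)=1$ and $\alpha(0)=3$. We compute
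\begin{align*}
B^X&=1+(q^{a-1}+q^{b-1}+q^5+sq^6)u+q^5u^2,\\
\hat B&=(1+u)^2(1+uq^{a'-1})(1+uq^{b'-1})B^X .
\end{align*}
In both cases Theorem \ref{thm:laminar} gives
\[
\beta(J^{sat})=7q^{17}+sq^{18}(2+q^2+2q^3+q^4+q^5)+s^2q^{24}.
\]
On the other hand, $B_1=q^3(\hat B_4+3sq\hat B_5+6s^2q^2\hat B_6)$, and the coefficient of $s$ in $B_1$ is
\[
4(q^{a'+8}+q^{b'+8})+3(q^{a+9}+q^{b+9})+11q^{15}.
\]
So $\beta_{2,29}(J)=4$ if $(a,b)=(4,4)$, and $\beta_{2,29}(J)=0$ if $(a,b)=(3,5)$.
\end{example}

Finally, the statements about $J^{sat}$ and $M$ in Theorem \ref{thm:laminar} have no analogue for all principal arrangements.

\begin{example}\label{ex:C}
For each edge $e=\{i,j\}$ of the tetrahedron on $\{0,1,2,3\}$, choose a quadric $g_e\in K[x_i,x_j]$, and put $f=x_0x_1x_2x_3\prod_eg_e$. We compare general quadrics with the quadrics $g_e=x_i^2-\gamma_ex_j^2$ for general $\gamma_e\in K$.

View the $16$ factors of $f$ as loops and edges of a graph on four vertices. In both cases the forms along any cycle are independent. So a set of factors is independent if and only if each component of its graph has at most one cycle. The two lattices are therefore equal. They are principal, since the first arrangement arises from the coordinate planes by adding general planes through flats.

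By the proof of Theorem \ref{thm:top}, we have $J^{top}/J\cong Q(-15)$, where $Q$ is the kernel of $N(W)\to\bigoplus_PN(W_P)$. Use the basis of $W$ that expresses the linear factors $\ell$ of the $g_e$ in the coordinates. Then $N(W)$ is the quotient of $\bigoplus_\ell S/(\ell)$ by the four elements $(x_i\,\partial\ell/\partial x_i)_\ell$. For the line $P$ corresponding to $e=\{i,j\}$, the module $N(W_P)$ is the quotient of $\bigoplus_{\ell\mid g_e}S/(\ell)$ by the single element
\[
(x_i\,\partial\ell/\partial x_i)_\ell=-(x_j\,\partial\ell/\partial x_j)_\ell ,
\]
whose annihilator is $(g_e)$. Hence $Q(1)$ is the cokernel of the simplicial coboundary map $S^4\to\bigoplus_eS/(g_e)$.

A triangle $\Delta$ corresponds to a coordinate point. The same computation for the planes through that point gives $S/(g_e\mid e\subset\Delta)$. This module is supported at the point, so it is a complete intersection of three quadrics. For any other nonzero flat $X$, the space $W_X$ is zero or one of the $W_P$. By Lemma \ref{lem:basic}(c), the next coboundary map
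\[
Q(1)\to\bigoplus_\Delta S/(g_e\mid e\subset\Delta)
\]
is an isomorphism away from $\fm$. Its target has positive depth, so its image is $(J^{top}/J^{sat})(16)$. Its cokernel is $S/(g_e\mid\text{all }e)$. Thus
\[
\dim[J^{top}/J^{sat}]_{18}=4\cdot7-10+\dim\langle g_e\mid\text{all }e\rangle .
\]
This number is $24$ in the first case and at most $22$ in the second. The Hilbert functions of $J^{top}$ and of $J$ are the same in both cases, by Theorem \ref{thm:top} and Corollary \ref{cor:lattice}. So the Hilbert functions of $J^{sat}$ and of $M$ are different.
\end{example}

\end{document}
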